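\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\HG}{\mathcal H_g^{\mathrm{Gor}}}
\newcommand{\MG}{\mathcal M_g^{\mathrm{Gor}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Hyperelliptic Gorenstein curves]{Hyperelliptic Gorenstein curves\\ (and the closure of the hyperelliptic locus)}
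\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pernice proved that hyperelliptic $A_r$-stable curves form a smooth stack, which embeds in the stack of $A_r$-stable curves as the closure of the smooth hyperelliptic locus. We determine what becomes of this theorem for arbitrary reduced Gorenstein curves with ample dualizing sheaf, over $\ZZ[1/2]$. The hyperelliptic stack is always a closed substack. It is smooth exactly for $g\le 3$ and irreducible exactly for $g\le 5$. In every genus we find its smooth locus and its irreducible components, and we characterize the limits of smooth hyperelliptic curves by one inequality at each singular point. For $g\ge4$ the embedding theorem fails for non-reduced curves.
\end{abstract}

\maketitle

\section*{Introduction}

Many alternative compactifications of $\cM_g$ lie inside the stack $\MG$ of reduced Gorenstein curves of genus $g$ with ample dualizing sheaf. To study their birational geometry or their intersection theory, one needs to know the closure of the locus $\cH_g$ of smooth hyperelliptic curves. Since $\MG$ is not separated, it is not clear that the hyperelliptic involution survives in the limit.

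For stable curves the answer is classical: the closure consists of the curves having an involution with finite fixed locus and quotient of genus $0$. See \cite[Chapter X]{ACG}, and \cite{Sch} for a recent account which also treats characteristic $2$. Fedorchuk \cite{Fed} constructed moduli of double covers with singularities of types $A$ and $D$. Pernice \cite{Per} considered $A_r$-stable curves, whose singularities are $y^2=x^{n}$ with $n\le r+1$, over a field of characteristic zero or large with respect to $r$. He proved that those with an involution as above form a smooth stack, that $\cH_g$ is dense in it, and that forgetting the involution is a closed immersion. Pointed versions are used in \cite{GMP}. For general Gorenstein curves, Battistella and Bozlee \cite{BB} described hyperelliptic covers and their singularities, and constructed them by contracting admissible covers.

The aim of this paper is to decide each of Pernice's three assertions on the whole of $\MG$. Let $\HG$ be the stack of pairs $(C,\sigma)$, where $C$ is in $\MG$ and $\sigma$ is an involution with finite fixed locus and quotient of genus $0$. A singular point of $C$ which is not a node and lies over a singular point of $C/\sigma$ has a \emph{type} $e=(e_1,\dots,e_m)$. Here $m\ge2$ is the number of branches of $C/\sigma$, and the cover is given by $y_i^2=x_i^{e_i}$ over the $i$-th branch, with $e_i\ge1$ (Definition \ref{def:type}). We put $s=\#\{i: e_i\ge2\}$.

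\begin{maintheorem}
Let $g\ge2$, and let $k$ be an algebraically closed field of characteristic different from $2$.
\begin{enumerate}
\item[(i)] The forgetful morphism $\eta:\HG\to\MG$ is a closed immersion over $\ZZ[1/2]$.
\item[(ii)] A curve in $\MG(k)$ lies in the closure of $\cH_g$ if and only if it lies in $\HG$ and all its types satisfy
\[ e_1+\dots+e_m\ \ge\ 2m-4. \]
The stack $\cH_g$ is dense in $\HG$ if and only if $g\le5$.
\item[(iii)] $\HG$ is smooth over $\ZZ[1/2]$ at $C$ if and only if every type of $C$ satisfies $s=0$ or $m+s\le5$. It is smooth everywhere if and only if $g\le3$.
\item[(iv)] Over $k$, the reduced closure of $\cH_g$ is smooth at one of its points $C$ if and only if every type of $C$ satisfies $s\le1$ or $m+s\le5$. It is singular for $g\ge4$, and it is not normal for $g\ge14$.
\end{enumerate}
\end{maintheorem}

We also list the irreducible components of $\HG$ (Proposition \ref{prop:components}), and show that (i) becomes false for every $g\ge4$ if non-reduced curves are allowed (Proposition \ref{prop:nonreduced}).

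The only type which occurs on an $A_r$-stable curve is the tacnode $(1,1)$, so we recover the theorem of \cite{Per}, now in every odd characteristic. Our proof does not use the stable case; such a proof is asked for in the introduction of \cite{Per}. Theorem B in the preprint version of \cite{BB} counts all reduced hyperelliptic Gorenstein curves among the smoothable ones. Part (ii) shows that a numerical hypothesis is needed there. We do not decide whether $\HG$ is reduced at its singular points, nor what is the least genus in which the closure of $\cH_g$ is not normal.

\subsection*{Outline of the paper}

Section \ref{sec:1} is local. We construct an explicit versal family for each type, and read off from it whether the singularity can be smoothed together with its involution and whether its deformations are obstructed.

In Section \ref{sec:2} we introduce $\HG$, transfer the local results to it, and describe its components.

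In Section \ref{sec:3} we show that $\eta$ is injective on geometric points, unramified and universally closed. For the last property we take from \cite{Per} the idea of twisting the dualizing sheaf at separating nodes. The argument needs no classification of the singularities of the special fibre.

All schemes are over $\ZZ[1/2]$, and $k$ is an algebraically closed field. Unless stated otherwise, a \emph{curve} is reduced, connected and projective, a family of curves is flat and projective, and genus means arithmetic genus.

\section{Gorenstein singularities and involutions}\label{sec:1}

In this section we describe the singularities of hyperelliptic Gorenstein curves and their equivariant deformations.

Let $\sigma$ be an involution of a family of curves $C\to S$. As $2$ is invertible, the quotient $\pi:C\to P$ commutes with base change, $P\to S$ is a family of curves, and $\pi_*\cO_C=\cO_P\oplus F$ with $F$ the anti-invariant part. Recall that $\omega_{P/S}$ is flat over $S$, commutes with base change, and has endomorphism sheaf $\cO_P$. Duality gives the decomposition into invariant and anti-invariant parts
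\begin{equation}\label{eq:dual}
\pi_*\omega_{C/S}=\omega_{P/S}\oplus\mathcal Hom(F,\omega_{P/S}).
\end{equation}
An involution of a curve over $k$ is \emph{hyperelliptic} if its fixed locus is finite and $P$ has genus $0$. By \eqref{eq:dual}, the second condition says that $\sigma$ acts as $-1$ on $H^0(C,\omega_C)$.

A curve of genus $0$ is a tree of projective lines. On it, a line bundle of non-negative degree on every component is globally generated and has no $H^1$. Its complete local rings are
\[ A=k[[x_1,\dots,x_m]]/(x_ix_j:i\ne j),\qquad
\omega_A=\Big\{\sum f_i\frac{dx_i}{x_i}: f_i\in k[[x_i]],\ \sum f_i(0)=0\Big\}. \]

\begin{definition}\label{def:type}
Let $m\ge2$ and $e_1,\dots,e_m\ge1$. The singularity of \emph{type} $e$ is the ring
\[ A\oplus\Big\{\sum f_iy_i: f_i\in k[[x_i]],\ \sum f_i(0)=0\Big\}\ \subset\ \prod_{i=1}^m k[[x_i]][y_i]/(y_i^2-x_i^{e_i}) \]
with the involution $y_i\mapsto-y_i$.
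\end{definition}

For instance, type $(1^m)=(1,\dots,1)$ is the elliptic $m$-fold point of \cite{Smy}, with $\sigma=-1$ on each branch. The next two statements are essentially due to Battistella and Bozlee \cite{BB}. We include proofs.

\begin{proposition}\label{prop:class}
Let $\sigma$ be a hyperelliptic involution of a Gorenstein curve $C$, and let $\cO_z$ be the completion of $\pi_*\cO_C$ at a closed point $z\in P$. Then $(\cO_z,\sigma)$ is one of the following:
\begin{enumerate}
\item[(a)] $k[[x]][y]/(y^2-x^n)$ with $n\ge0$ and $y\mapsto-y$;
\item[(b)] two nodes, exchanged by $\sigma$;
\item[(c)] an \emph{odd node}, that is, $k[[u,v]]/(uv)$ with $(u,v)\mapsto(-u,-v)$;
\item[(d)] a singularity of some type $e$.
\end{enumerate}
The dualizing module has an anti-invariant generator $\theta$ in all cases except {\rm(c)}. One can take $\theta=dx/y$ in {\rm(a)} and $\theta=(dx_i/x_iy_i)_i$ in {\rm(d)}.
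\end{proposition}

\begin{proof}
Write $\cO_z=A\oplus F$. The module $F$ is torsion free, of rank one on each branch. If $m=1$ it is free and we get (a). Let $m\ge2$. Note that $A$ is Gorenstein only for $m=2$. If $z$ has two preimages, then $\cO_z=A\times A$ and we get (b). Otherwise $\cO_z$ is local, $F^2\subset\mathfrak m_A$, and the dualizing module is generated by an eigenvector $\theta$.

Suppose $\theta$ is invariant. By \eqref{eq:dual}, $A$ is Gorenstein, hence a node, and multiplication gives $F\simeq\Hom_A(F,A)$. Since $F^2\ne A$, the module $F$ is not free, so $F=k[[x_1]]u\oplus k[[x_2]]v$. Then $uv=0$, and $u^2=x_1$, $v^2=x_2$ up to units. This is (c).

Suppose $\theta$ is anti-invariant. Then $F\theta=\omega_A$. Define $y_i$ in the total ring of fractions by $y_i\theta=dx_i/x_i$. From $(y_i-y_j)^2\in\mathfrak m_A$ we see that $y_i^2$ is a non-zero element of $x_ik[[x_i]]$. After scaling $x_i$ we have $y_i^2=x_i^{e_i}u_i$ with $u_i(0)=1$. The $u_i$ define a unit of $A$, and multiplying $\theta$ by its square root gives (d).
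\end{proof}

\begin{lemma}\label{lem:covers}
Families $C\to S$ of Gorenstein curves with a fibrewise hyperelliptic involution and no odd nodes are equivalent to triples $(P,L,b)$, where $P\to S$ is a family of curves of genus $0$, $L$ is a line bundle with $H^1=0$ on the fibres, and $b:\omega_{P/S}^{\otimes2}\to L^{\otimes2}$ is non-zero on every component of every fibre. Moreover $\omega_{C/S}=\pi^*L$, and the genus is $\deg L+1$.
\end{lemma}

\begin{proof}
Given $(C,\sigma)$, let $L$ be the anti-invariant part of $\pi_*\omega_{C/S}$. By Proposition \ref{prop:class} and Nakayama's lemma, $L$ is invertible and $\pi^*L=\omega_{C/S}$. So $F=\omega_{P/S}\otimes L^{-1}$ by \eqref{eq:dual}, and multiplication gives $b$.

Conversely, $b$ defines a product on $\cO_P\oplus(\omega_{P/S}\otimes L^{-1})$. It is commutative and associative, since this can be checked on the smooth locus of $P\to S$. Let $C$ be the spectrum. Its fibres are generically \'etale over those of $P$ and have no embedded points, so they are reduced. By \eqref{eq:dual} we have $\pi_*\omega_{C/S}=\omega_{P/S}\oplus L$, so $\pi^*L\to\omega_{C/S}$ is an isomorphism. Finally, on each fibre $h^0(\cO_C)=1+h^1(L)$ and $h^1(\cO_C)=h^0(L)$.
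\end{proof}

Let $W$ be $k$ in characteristic $0$, and the ring of Witt vectors of $k$ otherwise. We write $\Def$ for equivariant deformations over Artinian local $W$-algebras with residue field $k$.

\begin{lemma}\label{lem:locglob}
Let $\sigma$ be an involution of a curve $C$. The map $\Def(C,\sigma)\to\prod_z\Def(\cO_z,\sigma)$, where $z$ runs over the images of the singular points, is formally smooth.
\end{lemma}

\begin{proof}
Cover $C$ by two invariant affine opens $V_1,V_2$ with $V_2$ smooth. Consider a deformation of $(C,\sigma)$, a small extension of its base, and liftings of the induced deformations of the $\cO_z$. The singularities are isolated, so the spaces $T^1$ and $T^2$ of $V_1$ are the direct sums of those of the $\cO_z$. Equivariant liftings and obstructions are governed by the invariant parts of these spaces, because $2$ is invertible. Hence the deformation of $V_1$ has an equivariant lifting inducing the given ones. That of $V_2$ lifts too. The two liftings are equivariantly isomorphic on the smooth affine scheme $V_1\cap V_2$, so they glue.
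\end{proof}

In cases (a), (b), (c), and in case (d) with $m=2$, the singularity is a complete intersection. Equivariant versal families are then given by
\begin{equation}\label{eq:easy}
y^2=f(x),\qquad uv=t,\qquad \{x_1x_2=t,\ y^2=f_1(x_1)+f_2(x_2)\},
\end{equation}
where $f,f_1,f_2$ are polynomials of degrees $n,e_1,e_2$. Their bases and their general fibres are smooth.

\emph{For the rest of the section we fix a type $e$ with $m\ge3$.} We construct a versal family by compactifying the branches, in the spirit of Pinkham \cite{Pin}. Let $U$ be the functor of tuples $(P,p_1,\dots,p_m,x_1,\dots,x_m)$, where $P\to S$ is a family of curves of genus $0$, the $p_i$ are disjoint sections of the smooth locus with $\sum p_i$ ample, and $x_i\in H^0(P,\cO(p_i))$ generates $\cO(p_i)$ along $p_i$. Up to translations of the $x_i$, this is the space studied in \cite{Ste} and \cite{Pol}. Let $D$ parametrize in addition a homomorphism
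\[ b:\omega_{P/S}^{\otimes2}\longrightarrow\cO_P\Big(\sum(e_i-2)p_i\Big) \]
which is an isomorphism along the $p_i$. We define functions on $D$ by evaluating at $p_j$ and expanding at $p_i$:
\[ a_{ij}=x_i(p_j)\quad(i\ne j),\qquad b_i:=b\Big(\frac{dx_i}{x_i},\frac{dx_i}{x_i}\Big)=\sum_{n\le e_i}b_{i,n}x_i^n. \]
Lemma \ref{lem:covers}, applied with $L=\cO(\sum(\lceil e_i/2\rceil-1)p_i)$, gives a family $X\to D$ of curves with involution. Let $o\in D(k)$ be the point where $P$ is the closure of the coordinate axes and $b_i=x_i^{e_i}$. The curve $X_o$ has one singular point, of type $e$.

\begin{proposition}\label{prop:versal}
The functions $a_{ij}$ and $b_{i,n}$, $1\le n\le e_i$, identify $D$ with a closed subscheme of the open set $\prod b_{i,e_i}\ne0$ of affine space. It contains the locus $a=0$. The family $X\to D$ induces at $o$ a versal deformation of the singularity of type $e$.
\end{proposition}

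\begin{proof}
Comparing polar parts shows that $1$ and the $x_i^n$, $n\ge1$, form a basis of the functions on the affine curve $P\setminus\bigcup p_i$. The function $(x_i-a_{ij})(x_j-a_{ji})$ has no poles. Evaluating it at $p_l$ gives
\begin{equation}\label{eq:quadrics}
(x_i-a_{ij})(x_j-a_{ji})=(a_{il}-a_{ij})(a_{jl}-a_{ji})\qquad(i,j,l\text{ distinct}).
\end{equation}
So the $a_{ij}$ determine the point of $U$. They are subject to the closed conditions that the right side is independent of $l$ and that these quadrics form a Gr\"obner basis with leading terms $x_ix_j$. Conversely, under these conditions the homogenized quadrics define a flat family whose fibres degenerate by scaling to the coordinate axes, hence a point of $U$. Thus $U$ is closed in $\Aff^{m(m-1)}$.

The homomorphisms $b$, with no condition along the $p_i$, are represented by $\Spec\operatorname{Sym}Q$ for a coherent sheaf $Q$ on $U$ \cite[7.7.8]{EGA}. Over $a=0$, the function $b(\alpha,\alpha)$ for $\alpha=dx_i/x_i-dx_j/x_j$ vanishes on a third branch. It follows that $b$ amounts there to arbitrary polynomials $b_i\in x_ik[x_i]$ of degree at most $e_i$. So the $b_{i,n}$ with $1\le n\le e_i$ generate $Q$ along $a=0$. The locus where they do not generate is closed and stable under scaling all the $x_i$, hence empty. This proves the first two assertions.

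By Lemma \ref{lem:locglob} it remains to see that the completion of $D$ at $o$ is formally smooth over $\Def(X_o,\sigma)$. Take an Artinian point of $D$ and a lifting of the corresponding curve with involution. By Lemma \ref{lem:covers} this is a lifting $(P',L',b')$ of $(P,L,b)$. If $e_i$ is odd, lift $p_i$ as the zero scheme of $b'$ near $p_i$. If $e_i$ is even, lift it arbitrarily. The identification of $L$ and the functions $x_i$ then lift, because $H^1(\cO_P)=H^1(\cO_P(p_i))=0$.
\end{proof}

The torus $\GG_m^{m+1}$ acts on $D$ by scaling $b$ and the $x_i$. Let $D^1\subset D$ be defined by $b_{i,e_i}=1$ for all $i$. It meets every orbit of $k$-points. The subgroup preserving these equations grades the coordinate ring of $D^1$ by the abelian group with generators $\chi_1,\dots,\chi_m$ and relations $e_i\chi_i=e_j\chi_j$. The degrees are
\begin{equation}\label{eq:grading}
\deg a_{ij}=\chi_i,\qquad\deg b_{i,n}=(e_i-n)\chi_i.
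\end{equation}
They become positive under $\chi_i\mapsto1/e_i$. So a one-parameter subgroup contracts $D^1_k$ to $o$.

Let $D^\circ\subset D$ be the open set where $P$ is smooth. It contains every point where $X$ is smooth. Put $d=\sum e_i+m+2$.

\begin{proposition}\label{prop:smoothable}
If $\sum e_i<2m-4$, then $D^\circ$ is empty. Otherwise $D^\circ$ is smooth over $\ZZ[1/2]$, and $D_k^\circ$ is irreducible of dimension $d$ and has $o$ in its closure. The general fibre of $X$ over $D_k^\circ$ is then smooth.
\end{proposition}

\begin{proof}
If $P$ is smooth, $x_1$ identifies it with $\PP^1$, and $(x_2,\dots,x_m)$ varies in an open subset of $\mathrm{PGL}_2^{m-1}$. The map $b$ is a section of a line bundle of degree $\nu=\sum e_i-2m+4$, non-zero at the $p_i$. There is none if $\nu<0$. If $\nu\ge0$, then $D^\circ$ is open in a vector bundle of rank $\nu+1$ over this base, so it has relative dimension $3(m-1)+\nu+1=d$. A general $b$ has simple zeros. Finally $D_k^\circ$ is non-empty and stable under the torus, so its closure contains $o$.
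\end{proof}

To study smoothness we compute tangent spaces.

\begin{lemma}\label{lem:tangent}
Consider a point of $D(k)$ with $a=0$. For a vector $(\dot a_{ij},\dot b_{i,n})$ put $\delta_i^{jl}=b_{i,1}(\dot a_{ij}-\dot a_{il})$. The tangent space of $D_k$ is defined by the equations
\begin{equation}\label{eq:tangent}
\delta_i^{jl}+\delta_j^{li}+\delta_l^{ij}=0,\qquad \delta_i^{lh}+\delta_j^{lh}=0,
\end{equation}
with distinct indices in each. If exactly $s'$ of the $b_{i,1}$ vanish, its dimension is $d-2+\tau$, where
\begin{itemize}
\item for $m=3$: $\tau=2$ if $s'\le2$, and $\tau=3$ if $s'=3$;
\item for $m=4$: $\tau\le2$ if $s'=0$, and $\tau=2s'$ if $s'\ge1$;
\item for $m\ge5$: $\tau=(m-2)s'$, and \eqref{eq:tangent} says that all $\delta_i^{jl}$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
Every $(\dot a_{ij})$ is tangent to $U$. The corresponding affine curve over $k[\epsilon]$ has coordinate ring
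\[ A'=\Big\{(f_l)\in\prod_l k[\epsilon][x_l]:\ f_l(0)-\epsilon\sum_{i\ne l}\dot a_{il}f_i'(0)\text{ is independent of }l\Big\}. \]
The $i$-th coordinate function is $x_i$ on the $i$-th factor and $\epsilon\dot a_{il}$ on the $l$-th. The dualizing module consists of the forms whose product with each element of $A'$ has total residue zero at the origins. It is therefore spanned by the regular forms supported on one branch and by the forms
\[ w_r=\Big(\Big(r_l-\frac{\epsilon}{x_l}\sum_{i\ne l}\dot a_{li}r_i\Big)\frac{dx_l}{x_l}\Big)_l,\qquad r\in k^m,\quad\sum r_l=0. \]

A lifting $b'$ of $b$ is given by $b_l+\epsilon\dot b_l$, where the $\dot b_l$ are Laurent polynomials of degree at most $e_l$, subject to the condition that $b'$ takes values in $A'$. The condition $b'(w_r,w_r)\in A'$ forces the $\dot b_l$ to be polynomials. Then $b'$ takes values in $A'$ whenever one argument is a regular form supported on one branch. Put $c_l=\dot b_l(0)$ and $\alpha_{ij}=b_{i,1}\dot a_{ij}$. The remaining condition is that
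\[ q_l(r)=c_lr_l^2-2r_l\sum_{i\ne l}\alpha_{li}r_i-\sum_{i\ne l}\alpha_{il}r_i^2 \]
is independent of $l$. A quadratic form on $\sum r_l=0$ is determined by its values on the differences of two standard basis vectors. So the condition is equivalent to
\[ c_i+2\alpha_{ij}-\alpha_{ji}+\alpha_{il}+\alpha_{jl}=0\qquad(i,j,l\text{ distinct}). \]
We eliminate $c_i$ by exchanging $j$ and $l$, and by replacing $l$ with $h$. This gives \eqref{eq:tangent}.

The $\dot b_{i,n}$ and the translations of the $x_i$ account for $\sum e_i+m=d-2$ dimensions. For each $i$ there remain $m-2$ independent differences $\dot a_{ij}-\dot a_{il}$. If $m=3$ they are subject to one equation, which is trivial exactly when $s'=3$. If $m\ge5$, there are three indices $i$ different from $l,h$. The three numbers $\delta_i^{lh}$ have pairwise sums zero, so they vanish.

If $m=4$, it suffices to show that all the $\delta$ vanish once all $\delta_1^{jl}$ do. In that case the second equation shows that, for $i\ne1$, the number $u_i=\delta_i^{1j}$ is independent of $j$. The first equation gives $u_i=u_j$, and the second gives $u_i=-u_j$. Hence all $u_i$ vanish.
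\end{proof}

When $\sum e_i\ge2m-4$, let $M$ be the closure of $D_k^\circ$ in $D_k$. It is a variety of dimension $d$ through $o$. Let $M^1\subset M$ be the schematic closure of $D_k^\circ\cap D^1_k$. Its coordinate ring $R$ is graded by \eqref{eq:grading}.

\begin{proposition}\label{prop:locsmooth}
\leavevmode
\begin{enumerate}
\item If $s=0$ or $m+s\le5$, then $D$ is smooth over $\ZZ[1/2]$ at $o$. Otherwise $D_k$ is singular at $o$. For $m\ge5$, every equivariant deformation of type $(1^m)$ is trivial.
\item Suppose $\sum e_i\ge2m-4$. Then $M$ is smooth at $o$ if and only if $s\le1$ or $m+s\le5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At $o$ we have $s'=s$. If $m\le4$ and $m+s\le5$, the completed local ring of $D_W$ is a quotient of $W[[t_1,\dots,t_d]]$ by Lemma \ref{lem:tangent}. Since $\sum e_i\ge m\ge2m-4$, it has dimension at least $d+\dim W$ by Proposition \ref{prop:smoothable}. So it is a power series ring. If $m\ge5$ and $s=0$, the tangent space has dimension $2m$. The orbit of $o$ under the substitutions $x_i\mapsto\lambda_ix_i+\kappa_i$ is a subscheme of $D$, smooth of relative dimension $2m$. So it agrees with $D$ near $o$, which gives smoothness and triviality.

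In the other cases, the tangent space at $o$ is larger than at a general point of the irreducible locus $a=0$, where $s'=0$. So $D_k$ is singular at $o$.

(2) For sufficiency, by (1) only the case $m\ge5$ and $e=(e_1,1,\dots,1)$ remains. On $D^\circ$ the function $b(dx_1,dx_1)$ is a polynomial of degree $e_1+2$ in $x_1$, and it vanishes at $p_2,\dots,p_m$. Its coefficients $b_{1,n}$ are regular on $D$. Hence on $M$
\[ \sum_{n=-2}^{e_1}b_{1,n}x^{n+2}=\gamma(x)\prod_{j\ge2}(x-a_{1j}), \]
where $\gamma$ is a polynomial of degree $e_1+3-m$ with regular coefficients. Consider the coefficients of $\gamma$ together with $a_{1j},a_{j1},b_{j,1}$ for $j\ge2$. These are $d$ functions. By Lemma \ref{lem:tangent}, a tangent vector of $M$ at $o$ killed by all of them is zero. So $M$ is smooth at $o$.

For necessity, we claim that the $a_{ij}$ with $e_i\ge2$ have independent differentials on $M$ at $o$. It suffices to check this on $M^1$. The degrees $\chi_i$ with $e_i\ge2$ are distinct, and none is a sum of two or more degrees of coordinates. So $\mathfrak m_o^2\subset R$ is zero in these degrees. For fixed $i$ the $a_{ij}$ are linearly independent in $R$, since up to a common factor they take arbitrary distinct values on $D_k^\circ\cap D_k^1$. This proves the claim.

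Suppose now that $M$ is smooth at $o$. If $m\ge4$ and $e_1,e_2\ge2$, the claim makes the $a_{1j}$ and $a_{2j}$ algebraically independent. But \eqref{eq:quadrics} gives
\[ (a_{13}-a_{12})(a_{23}-a_{21})=(a_{14}-a_{12})(a_{24}-a_{21}). \]
If $m=s=3$, the claim makes $a:M\to\Aff^6$ smooth near $o$. By \eqref{eq:tangent}, the three $b_{i,1}$ then vanish at all points of the fibre $a=0$ near $o$. So this fibre has dimension at most $\sum e_i-3$ at $o$, while it should have dimension $d-6=\sum e_i-1$. Both cases are therefore impossible.
\end{proof}

We end the section by showing that $M$ need not be normal.

\begin{proposition}\label{prop:nonnormal}
For $e=(4,4,4,1^{10})$, the variety $M$ is not normal at $o$.
\end{proposition}

\begin{proof}
Here $m=13$ and $\sum e_i=2m-4$. The $e_i$ are invertible in $k$, so scaling the $x_i$ gives an \'etale surjection $\GG_m^{13}\times M^1\to M$. Since $M^1$ contracts to $o$, it suffices to show that the reduced ring $R$ is not normal. In this proof $i\le3$ and $j\ge4$.

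On $D^\circ\cap D^1$ we have $b(dx_i,dx_i)=\prod_{l\ne i}(x_i-a_{il})^{2-e_l}$, so the $b_{i,n}$ are polynomials in the $a_{il}$. By Lemma \ref{lem:tangent} and the graded Nakayama lemma, $R$ is generated by the $a_{il}$ and the $a_{j1}$. Its part of degree $\chi=4\chi_1$ is therefore spanned by the $a_{j1}$ and the quartic monomials in the $a_{il}$ with a fixed $i$.

Fix distinct $z_1,z_2,z_3\in k$. Over $D_k^\circ\cap D_k^1$ let $z$ be the coordinate on $P$ with $z(p_i)=z_i$, and put $w_j=z(p_j)$. Write
\[ x_i=\kappa_i+\frac{\lambda_i}{z-z_i},\qquad b(dz,dz)=\mu\prod_j(z-w_j)\prod_i(z-z_i)^{-2}. \]
The rational functions $\mu$ and $w_j$ on $M^1$ have degrees $\chi$ and $0$. The condition $b_{i,4}=1$ says that $\lambda_i^4$ is a non-zero constant times $\mu\prod_j(w_j-z_i)$. For fixed $i$, the $a_{il}$ have the same linear span as $\kappa_i$, $\lambda_i$ and the $\lambda_i/(w_j-z_i)$.

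Let $V$ be the space of polynomials of degree at most one in each of the ten variables $w_j$. Let $V_i\subset V$ be spanned by the products of at least six distinct factors $w_j-z_i$, and put $V'=V_1+V_2+V_3$. By the above, $\mu V'\subset R$. Conversely, let $f\in V$ with $\mu f\in R$. Express $\mu f$ in the spanning set above and put $\kappa_i=a_{j1}=0$. This amounts to translating $x_1,\dots,x_{13}$ and does not change $\mu f$. We get $f=f_1+f_2+f_3$, where $f_i$ is a combination of monomials $\prod_j(w_j-z_i)^{1-n_j}$ with $n_j\ge0$ and $\sum n_j\le4$. Neither $f$ nor the other two summands have poles along $w_j=z_i$. So $f_i$ is a polynomial and lies in $V_i$. Hence $f\in V'$.

Now identify $V$ with $H^0((\PP^1)^{10},\cO(1,\dots,1))=(k^2)^{\otimes10}$. At a base point of $V_i$, at least five of the $w_j$ equal $z_i$. This cannot happen for all three $i$, so $V'$ has no base point. The section ring is then finite over the subring generated by $V'$, and all of $\mu V$ is integral over $R$.

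It remains to see that $V'\ne V$. Group the ten factors in five pairs and take the product of the five determinants. This is a non-zero functional on $V$. It kills each $V_i$, because among six equal factors two lie in the same pair.
\end{proof}

\section{Moduli stack of hyperelliptic Gorenstein curves}\label{sec:2}

In this section we define $\HG$ and deduce its geometry from the local results.

Fix $g\ge2$. The stack $\MG$ of Gorenstein curves of genus $g$ with ample dualizing sheaf is open in the stack of all curves. So it is algebraic and locally of finite type. Its automorphism group schemes are affine and of finite type, as one sees from a pluricanonical embedding.

\begin{definition}
An object of $\HG$ over $S$ is a family $C\in\MG(S)$ with an $S$-involution which is hyperelliptic on every geometric fibre. We denote by $\cH_g$ the open substack where $C$ is smooth.
\end{definition}

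\begin{proposition}\label{prop:clopen}
$\HG$ is open and closed in the $2$-torsion of the inertia stack of $\MG$. In particular it is algebraic, and $\eta$ is affine and of finite type.
\end{proposition}

\begin{proof}
Let $\sigma$ be an involution of $f:C\to S$. The genus of $C_s/\sigma$ is the rank of the invariant part of the vector bundle $f_*\omega_{C/S}$, so it is locally constant. The set of $s$ with infinite fixed locus is closed, by semicontinuity of fibre dimension. It is also open. Indeed, the fixed scheme of $\sigma$ on the smooth locus of $f$ is smooth over $S$, and our set is the image of its part of relative dimension one.
\end{proof}

Let $(C,\sigma)\in\HG(k)$. For each image $z$ of a singular point, let $D_z$ be the base over $W$ of the versal family of $\cO_z$, given by \eqref{eq:easy} or by Proposition \ref{prop:versal}.

\begin{lemma}\label{lem:charts}
A versal ring of $\HG$ at $(C,\sigma)$ and the completed local ring of $\prod D_z$ at its origin are power series rings over a common ring $\Lambda$. The loci of smooth fibres in their spectra are the preimages of the same open subset of $\Spec\Lambda$. Moreover, any collection of equivariant deformations of the $\cO_z$ over $k[[t]]$ is induced by a deformation of $(C,\sigma)$ in $\HG(k[[t]])$.
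\end{lemma}

\begin{proof}
By Lemma \ref{lem:locglob}, both rings are versal for $\prod\Def(\cO_z,\sigma)$. So both are power series rings over a minimal versal ring $\Lambda$, and their deformations of the $\cO_z$ are induced from $\Lambda$. Near the closed point, the non-smooth locus of each family is finite over the base and is determined by these deformations. This gives the second assertion. The last one follows from Lemma \ref{lem:locglob} and Grothendieck's existence theorem, which applies because $\omega_C$ is ample.
\end{proof}

Next we determine in which genus a given type can occur.

\begin{lemma}\label{lem:occur}
Every type occurring in $\HG$ has $m\le g-1$. Conversely, if $2\le m\le g-1$ and all $e_i\le4$, some curve in $\HG(k)$ has one point of type $e$ and all other singularities as in Proposition {\rm\ref{prop:class}(a)}.
\end{lemma}

\begin{proof}
The image of the point cuts $P$ into $m$ connected subcurves. On the preimage of each, $\omega_C$ has degree at least $2$. This is clear if the subcurve is reducible. If it is irreducible, no odd node lies over it, so $\omega_C$ is pulled back from it and has even degree. Hence $2m\le2g-2$.

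For the converse, let $P$ be the closure of the $m$ coordinate axes, with points at infinity $p_i$. Apply Lemma \ref{lem:covers} with $b_i=x_i^{e_i}$ and $L=\cO(\sum d_ip_i)$, where $d_i\ge1$ and $\sum d_i=g-1$.
\end{proof}

\begin{theorem}\label{thm:geometry}
Parts {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of the Main Theorem hold with the closure of $\cH_g$ taken in $\HG$. Every $k$-point of this closure is the special fibre of a family over $k[[t]]$ with smooth hyperelliptic generic fibre.
\end{theorem}

\begin{proof}
The families \eqref{eq:easy} have smooth base and smooth general fibre, and types with $m=2$ satisfy all the stated inequalities. So Lemma \ref{lem:charts} and Proposition \ref{prop:smoothable} give the criterion in (ii) and the last assertion. Lemma \ref{lem:charts} and Proposition \ref{prop:locsmooth}(1) give the criterion in (iii).

Schematic closure commutes with flat base change. Hence, over $k$ and up to adjoining power series variables, the closure of $\cH_g$ has at $C$ the same completed local ring as the product of the varieties $M$ attached to the points of $C$ with $m\ge3$. Proposition \ref{prop:locsmooth}(2) gives the criterion in (iv).

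Now use Lemma \ref{lem:occur}. If $g\le3$, then $m=2$. If $g\le5$, then $m\le4$, so $\sum e_i\ge m\ge2m-4$. On the other hand, type $(2,2,2)$ occurs for $g\ge4$, type $(1^5)$ for $g\ge6$, and type $(4,4,4,1^{10})$ for $g\ge14$. The first gives a point where both $\HG$ and the closure are singular. The second gives a point outside the closure. The third gives a non-normal point of the closure, by Proposition \ref{prop:nonnormal}.
\end{proof}

To describe the other components we use trees. A \emph{$g$-tree} is a finite bipartite tree with $h\ge0$ black vertices, each of valence at least $5$, and with white vertices $v$ weighted by integers $g_v\ge0$, such that
\[ \sum_v g_v+h=g,\qquad 2-g_v\le n_v\le2g_v+2. \]
Here $n_v$ is the valence of $v$.

\begin{proposition}\label{prop:components}
The irreducible components of $\HG\otimes k$ correspond bijectively to isomorphism classes of $g$-trees. The general curve of a component has a smooth component of genus $g_v$ for each white vertex $v$, and a point of type $(1^m)$ for each black vertex of valence $m$.
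\end{proposition}

\begin{proof}
Call $(C,\sigma)$ \emph{simple} if all its singularities have type $(1^m)$ with $m\ge5$. Every point of the stack has a simple generization, by two applications of Lemma \ref{lem:charts}. First deform each type with $m\ge3$ by $a=0$ and $b_i=x_i^{e_i}+tx_i$. Then smooth all singularities except those of type $(1^m)$ with $m\ge5$.

The components of a simple curve are smooth double covers of $\PP^1$, which meet at ramification points. Its incidence graph is that of $P$, hence a tree, and $n_v\le2g_v+2$. The degree of $\omega_C$ on the component $v$ is $2g_v-2+2n_v$. This gives $n_v\ge2-g_v$ and, after summation, $\sum g_v+h=g$. So the graph is a $g$-tree.

Conversely, all simple curves with a given $g$-tree are obtained as follows. For each white vertex choose $2g_v+2$ ordered branch points in $\PP^1$, the first $n_v$ of which correspond to the edges. At each black vertex glue the corresponding ramification points by conditions $f_i(0)=f_j(0)$ and $\sum c_if_i'(0)=0$, with all $c_i\ne0$. So these curves form a non-empty irreducible locus.

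This locus is stable under generization. Indeed, by Proposition \ref{prop:locsmooth}(1), a deformation of a simple curve over a complete discrete valuation ring is trivial at the singular points. It thus admits a simultaneous normalization, and its generic fibre is simple with the same tree. Hence each locus contains exactly one generic point of the stack, and each generic point lies in exactly one locus.
\end{proof}

\section{$\eta$ is a closed immersion}\label{sec:3}

In this section we prove part (i) of the Main Theorem. Together with Theorem \ref{thm:geometry}, it implies the other parts.

A node is \emph{separating} if normalizing it disconnects the curve. The \emph{blocks} of $C$ are the connected components of its normalization at all separating nodes. They are subcurves without separating nodes of their own, and they are the vertices of a tree whose edges are the separating nodes.

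\begin{lemma}\label{lem:blocks}
Let $C\in\MG(k)$.
\begin{enumerate}
\item $H^0(C,\omega_C)=\bigoplus_BH^0(B,\omega_B)$, and the leaves of the tree of blocks have positive genus.
\item If a block $B$ is not $\PP^1$, then $\omega_B$ is globally generated.
\item If $q$ is a smooth point of a block $B$, then $\omega_B(2q)$ is globally generated and $h^0(\omega_B(2q))=g(B)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right side is contained in the left, and $\sum g(B)=g$. On a leaf, $\omega_C$ has degree $2g(B)-1$, which must be positive.

(2) We use \cite[Theorem 3.3]{CFHR}: if $B$ is Gorenstein and $\deg\omega_B|_Y-(2g(Y)-2)\ge2$ for every proper subcurve $Y$, then $\omega_B$ is globally generated or $B\simeq\PP^1$. Let $Y'$ be the complementary subcurve. Since $\omega_Y=\mathcal I_{Y'}\omega_B$, the difference in question is the length of $Y\cap Y'$. Suppose this intersection is a reduced point $x$. Then $\mathfrak m_{Y,x}\simeq\omega_{Y,x}$ has endomorphism ring $\cO_{Y,x}$, which forces $Y$ to be smooth at $x$. The same holds for $Y'$. So $x$ is a separating node of $B$, which is impossible.

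(3) We have $H^1(\omega_B(q))=0$. This gives the dimension and generation at $q$. Generation elsewhere follows from (2), and is clear for $\PP^1$.
\end{proof}

\subsection*{Injectivity on geometric points}

We recover the involution from the differentials of the second kind on each block.

\begin{proposition}\label{prop:unique}
A curve $C\in\MG(k)$ has at most one hyperelliptic involution. If it has one, the odd nodes are exactly the separating nodes.
\end{proposition}

\begin{proof}
Let $\sigma$ be hyperelliptic. It acts as $-1$ on $H^0(\omega_C)$, so by Lemma \ref{lem:blocks}(1) it preserves every block of positive genus, in particular every leaf. An automorphism of a tree fixing the leaves is trivial. Hence $\sigma$ preserves every block and fixes every separating node. Such a node is odd, as the fixed locus is finite. Conversely, an odd node is the whole preimage of a node of $P$, so it is separating.

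Let $B$ be a block and $\Sigma$ the divisor of separating nodes on it. The quotient $B/\sigma$ is a connected subcurve of $P$, so it has genus $0$. By Lemma \ref{lem:covers} we have $\omega_B=\pi^*L$. Therefore $\omega_B(2\Sigma)=\pi^*L'$ with $L'=L(\pi(\Sigma))$, and $H^0(L')$ is the anti-invariant part of $H^0(\omega_B(2\Sigma))$.

We claim that this part is the space $V_B$ of forms with zero residue at every point of $\Sigma$. An anti-invariant form has no residue at a fixed point. Conversely, the invariant part of a form in $V_B$ has no residues. It has no double poles either, since $du/u^2$ is anti-invariant under $u\mapsto-u$. So it is regular, hence zero.

The space $V_B$ does not depend on $\sigma$. The bundle $L'$ is ample, because $\omega_B(\Sigma)=\omega_C|_B$ is. So $L'$ and $L'(-z)$ are globally generated for every smooth point $z$ of $B/\sigma$. Thus the fibre through a general point of any component of $B$, for the morphism defined by $V_B$, is the $\sigma$-orbit of that point. This determines $\sigma$.
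\end{proof}

\subsection*{Unramifiedness}

\begin{proposition}\label{prop:unram}
The morphism $\eta$ is unramified.
\end{proposition}

\begin{proof}
A tangent vector to a fibre of $\eta$ at $(C,\sigma)$ is an involution $\sigma\circ(1+\epsilon\xi)$ of $C\times\Spec k[\epsilon]$. Here $\xi$ is a derivation of $\cO_C$ with $\sigma\xi\sigma=-\xi$. We view $\xi$ as a rational section of $\omega_C^{-1}$, and claim that its pullback to the normalization is regular. Since $\omega_C^{-1}$ has negative degree on every component, this gives $\xi=0$.

We check the claim in the cases of Proposition \ref{prop:class}, by contracting $\xi$ with a generator of $\omega_C$. At a node $uv=0$ we have $\xi(u)\in(u)$ and $\xi(v)\in(v)$, and the generator is $du/u=-dv/v$. In case (a), $\xi(x)$ is anti-invariant, so $\xi(x)/y$ is regular. In case (d), $\xi(x_i)$ is anti-invariant, say $\xi(x_i)=\sum f_jy_j$ with $\sum f_j(0)=0$. The relation $x_j\xi(x_i)=-x_i\xi(x_j)$ gives $f_j=0$ for $j\ne i$. Hence $f_i(0)=0$, and $\xi(x_i)/x_iy_i$ is regular.
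\end{proof}

\subsection*{Universal closedness}

It remains to extend involutions over discrete valuation rings.

\begin{proposition}\label{prop:extend}
Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $C\in\MG(R)$, and suppose that the geometric generic fibre has no separating nodes. Then every hyperelliptic involution $\sigma$ of $C_K$ extends to a hyperelliptic involution of $C$.
\end{proposition}

\begin{proof}
\emph{Step 1: twisted canonical bundles.} Let $q$ be a separating node of $C_k$, with sides $Y$ and $Y'$. The local equation of $C$ at $q$ is not $uv=0$. Otherwise, normalizing along the resulting section would give a family with disconnected special fibre, and $C_K$ would have a separating node. So the equation is $uv=t^a$, where $u$ is a coordinate on $Y$. The equations $u$ at $q$, $1$ away from $Y'$, and $t^a$ away from $Y$ define a Cartier divisor $E_q$ supported on $Y'$. It satisfies
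\[ \cO(E_q)|_Y=\cO_Y(q),\qquad\cO(E_q)|_{Y'}=\cO_{Y'}(-q). \]

Choose a block $B_0$ of $C_k$ of positive genus. For each $q$ let $Y'$ be the side containing $B_0$, and put $\cL=\omega_{C/R}(\sum_qE_q)$. Then $\cL_K=\omega_{C_K}$ and $\cL|_{B_0}=\omega_{B_0}$. For every other block, $\cL|_B=\omega_B(2q_B)$, where $q_B\in B$ is the node leading towards $B_0$.

By Lemma \ref{lem:blocks} all these restrictions are globally generated. The blocks form a tree, so every section of $\cL_k$ over a connected union of blocks extends to $C_k$. Hence $\cL_k$ is globally generated. Each $B\ne B_0$ contributes $g(B)+1$ sections and one gluing condition, so $h^0(\cL_k)=g=h^0(\cL_K)$. Therefore $H^0(\cL)\to H^0(\cL_k)$ is surjective.

\smallskip
\emph{Step 2: the images of the components.} Let $\Gamma$ be a component of $C_k$. The local ring $\cO_{C,\Gamma}$ at its generic point is a discrete valuation ring with uniformizer $t$. By properness, $\sigma$ extends to $\phi:\Spec\cO_{C,\Gamma}\to C$. Let $x$ be the image of the closed point. We claim that $x$ is a smooth point of $C_k$, not necessarily closed, or a node.

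Suppose not. Then $x$ is a closed point of a unique block $B$. This block is singular, so $\omega_B$ is globally generated. Take any $\cL$ as in Step 1, and choose $\rho_0\in H^0(\cL)$ with $\rho_0(x)\ne0$. Every $\rho\in H^0(\cL)$ can be written near $x$ as $f\rho_0$, with $f\in\cO_{C,x}$. Since $\sigma$ acts as $-1$ on $H^0(\omega_{C_K})$, pulling back gives $\rho=\phi^*(f)\rho_0$ over $\cO_{C,\Gamma}$. Thus
\[ \rho|_\Gamma=f(x)\,\rho_0|_\Gamma. \]
By Step 1, it follows that $\rho_0$ trivializes $\cL|_\Gamma$, and that every section of $\cL_k$ vanishing on $\Gamma$ vanishes at $x$. We now choose $B_0$ so as to contradict one of these two statements.

If $\Gamma\subset B$ and $\Gamma$ contains no separating node, then $\deg\cL|_\Gamma=\deg\omega_{C_k}|_\Gamma>0$ for any $B_0$. If $\Gamma\subset B$ contains a separating node $q$, let $B_0$ be a leaf on the other side of $q$. Then $\deg\cL|_\Gamma=\deg\omega_B|_\Gamma+2>0$.

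If $\Gamma\not\subset B$, let $q\in B$ be the separating node leading towards $\Gamma$, and let $B_0$ be a leaf on the other side of $q$. Take a section of $\omega_B$ which does not vanish at $x$. As a section of $\cL|_B=\omega_B(2q)$ it vanishes at $q$. So it extends by zero over the other side of $q$, and then to all of $C_k$. The result vanishes on $\Gamma$ but not at $x$. This proves the claim.

\smallskip
\emph{Step 3: the canonical ring.} The pullback under $\sigma$ of a local generator of $\omega_{C/R}$ at $x$ is regular at the generic point of $\Gamma$. This is clear if $x$ is a smooth point. If $x$ is a node, we work \'etale locally, where a generator is $du/u=-dv/v$. One of $\phi^*u$ and $\phi^*v$ is non-zero, say $\phi^*u=t^nw$ with $w$ a unit. The pullback is then $dw/w$, which is regular.

Consequently $\sigma^*$ sends every element of $H^0(C,\omega_{C/R}^{\otimes n})$ to a section over $C_K$ which is regular at all generic points of $C_k$. Since $C_k$ is reduced, such a section is regular on $C$. So $\sigma^*$ is an involution of $\bigoplus_nH^0(C,\omega_{C/R}^{\otimes n})$, whose $\Proj$ is $C$. The resulting involution of $C$ is hyperelliptic by Proposition \ref{prop:clopen}.
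\end{proof}

\begin{theorem}\label{thm:closed}
The morphism $\eta:\HG\to\MG$ is a closed immersion.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:clopen}, \ref{prop:unique} and \ref{prop:unram}, $\eta$ is an affine monomorphism of finite type. It remains to prove that it is proper. This can be checked on smooth charts of $\MG$. By \cite[Tag 0208]{Stacks}, it suffices to verify the valuative criterion for discrete valuation rings $R$ whose generic point maps to a generic point of the source. The corresponding curve has no odd nodes, since by Lemma \ref{lem:charts} these can be smoothed while keeping the other singularities. So it has no separating nodes, by Proposition \ref{prop:unique}. As $\eta$ is affine, we may replace $R$ by an extension which is complete with algebraically closed residue field. Now apply Proposition \ref{prop:extend}.
\end{proof}

This completes the proof of the Main Theorem. We finish by examining its hypotheses.

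\begin{remark}
Theorem \ref{thm:closed} does not hold as stated over $\ZZ$. In characteristic $2$, the hyperelliptic involution $y\mapsto y+t$ of $y^2+ty=x^{2g+1}$ specializes to the identity at $t=0$.
\end{remark}

Reducedness cannot be dropped either, even if one keeps only the limits of smooth curves. Let $\cM'_g$ be the stack over $k$ of projective Gorenstein schemes of pure dimension one, possibly non-reduced, with $h^0(\cO)=1$, $h^1(\cO)=g$ and ample dualizing sheaf. Let $\cH'_g$ be the closure of $\cH_g$ in its inertia stack.

\begin{proposition}\label{prop:nonreduced}
For $g\ge4$, the morphism $\cH'_g\to\cM'_g$ has an infinite geometric fibre and is not proper. In particular, there is a family in $\cM'_g$ over a discrete valuation ring whose generic fibre is smooth and hyperelliptic, and to which the hyperelliptic involution does not extend.
\end{proposition}

\begin{proof}
Let $(X,\sigma)$ be smooth and hyperelliptic, with canonical ring $S=\bigoplus H^0(\omega_X^{\otimes n})$. Choose $u,v\in S_1$ without common zeros. The ring $S$ is Gorenstein and free over $k[u,v]$, and $\bar S=S/(u,v)$ has Hilbert function $(1,g-2,g-2,1)$. Both $S_1^2$ and $uS_1+vS_1$ have dimension $2g-1$, so $\bar S_1^2=0$. Hence $\bar S$ is generated by dual bases $x_i$ of $\bar S_1$ and $y_i$ of $\bar S_2$, with relations
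\[ x_ix_j=y_iy_j=0,\qquad x_iy_j=\delta_{ij}\,x_1y_1. \]
The involution of $S$ equal to $(-1)^n\sigma^*$ on $S_n$ fixes $S_1$. On $\bar S$ it induces $\sigma_0:(x_i,y_i)\mapsto(x_i,-y_i)$.

Base change $S$ along the map $k[u,v]\to k[t][u,v]$ given by $(u,v)\mapsto(tu,tv)$, and take $\Proj$. We obtain a flat family with involution over $\Aff^1$. Its fibres are $X$ for $t\ne0$, and $X_0=\Proj\bar S[u,v]$ for $t=0$. The scheme $X_0$ is finite and flat over $\PP^1$, with structure sheaf
\[ \cO\oplus\cO(-1)^{g-2}\oplus\cO(-2)^{g-2}\oplus\cO(-3), \]
and its dualizing sheaf is the pullback of $\cO(1)$. So $(X_0,\sigma_0)$ lies in $\cH'_g$.

Since $g-2\ge2$, for $c\in k$ we can define an automorphism $\psi_c$ of $X_0$ by
\[ y_1\mapsto y_1+cux_2,\qquad y_2\mapsto y_2-cux_1, \]
fixing the other generators; it preserves the relations above. The involutions $\psi_c\sigma_0\psi_c^{-1}=\psi_{2c}\sigma_0$ are pairwise distinct, and all lie in the fibre of $\cH'_g$ over $X_0$. This fibre is infinite and affine, so it is not proper. The last assertion follows from the form of the valuative criterion used in Theorem \ref{thm:closed}.
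\end{proof}

\end{document}
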